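\documentclass{amsart}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Cp}{\mathscr{C}_\varphi}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Ti}{\mathbb{T}^\infty}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[A Weyl law for composition operators]{A Weyl law for composition operators on the $H^2$ space of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Cp$ be the composition operator on the Hardy space $\mathscr{H}^2$ of Dirichlet series generated by $\varphi(s)=c_0s+\varphi_0(s)$, where $c_0\geq1$, and set $\vartheta=\inf\mre\varphi_0$. We prove an asymptotic formula for the approximation numbers of $\Cp$ that holds whenever $\vartheta>0$. Nothing is assumed about the regularity of $\varphi_0$ or about the prime numbers on which it depends. The formula is expressed through the Nevanlinna counting functions of the vertical limits of $\varphi$. It yields a characterization of membership in the Schatten class $S_q$, for every $0<q<\infty$ and every symbol with $c_0\geq1$. The main tool is a hypercontractive trace inequality for multiplicative Toeplitz matrices. We evaluate the asymptotics explicitly for affine symbols, including symbols that depend on all the primes.
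\end{abstract}

\subjclass[2020]{Primary 47B33. Secondary 30B50, 47B06, 47B10.}

\maketitle

\section{Introduction}
Let $\mathscr{H}^2$ denote the Hilbert space of Dirichlet series in which the functions $e_n(s)=n^{-s}$, $n\geq1$, form an orthonormal basis, and write $\mathbb{C}_\theta$ for the half-plane $\mre s>\theta$. By a theorem of Gordon and Hedenmalm \cite{GH99}, the symbol of a bounded composition operator $\Cp f=f\circ\varphi$ on $\mathscr{H}^2$ is the sum of a Dirichlet series and a linear term $c_0s$, where $c_0$ is a non-negative integer. This paper concerns the case $c_0\geq1$, in which the symbols are the following.

\begin{definition}
A function $\varphi(s)=c_0s+\varphi_0(s)$ belongs to $\mathscr{G}_{\geq1}$ if $c_0$ is a positive integer and $\varphi_0(s)=\sum_{n\geq1}c_nn^{-s}$ converges uniformly in each $\mathbb{C}_\varepsilon$, $\varepsilon>0$, with
\[\vartheta:=\inf_{s\in\mathbb{C}_0}\mre\varphi_0(s)\geq0.\]
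\end{definition}

The approximation numbers of an operator $T$ are $a_n(T)=\inf_{\operatorname{rank}R<n}\|T-R\|$, and $T$ is in the Schatten class $S_q$ if they are $q$-summable. We ask how $a_n(\Cp)$ decays and when $\Cp\in S_q$.

For a general $\varphi\in\mathscr{G}_{\geq1}$, Bayart, Queff\'elec and Seip \cite{BQS16} showed that
\[(n\log n)^{-\mre c_1}\ll a_n(\Cp)\leq n^{-\vartheta}.\]
The two exponents differ unless $\varphi_0$ is constant. Brevig and Perfekt obtained much more when $\varphi_0$ involves few primes. For a set of primes $\PP$, let $\mathscr{M}(\PP)$ be the set of positive integers with all prime factors in $\PP$. If $c_n=0$ outside $\mathscr{M}(\PP)$, then $\Cp$ is an orthogonal sum of operators indexed by the integers free of primes from $\PP$. This decomposition led to the following result.

\begin{theorem}[Brevig--Perfekt \cite{BP22}]\label{thm:BP}
Suppose that $\varphi\in\mathscr{G}_{\geq1}$ and that $c_n=0$ for all $n\geq1$ outside $\mathscr{M}(\PP)$.
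\begin{enumerate}
\item[(a)] If $\sum_{p\in\PP}p^{-1}<\infty$, then $a_n(\Cp)\gg\|\Cp e_n\|$.
\item[(b)] If $\sum_{p\in\PP}p^{-\nu}<\infty$ for some $0<\nu<1$ with $\nu/(1-\nu)\leq2\vartheta$, then $a_n(\Cp)\ll\|\Cp e_n\|$.
\end{enumerate}
\end{theorem}

Under similar hypotheses on $\PP$, they deduced for $q\geq1$ that $\Cp\in S_q$ if and only if $\sum\|\Cp e_n\|^q<\infty$. For a general symbol the decomposition has a single summand and gives no information.

We shall find the asymptotic behavior of $a_n(\Cp)$ for every symbol with $\vartheta>0$. Two objects enter the answer. The first is built from the Nevanlinna counting function
\[N_\varphi(\xi)=\sum_{s\in\mathbb{C}_0,\ \varphi(s)=\xi}\mre s.\]
Let $\Ti$ be the compact group of completely multiplicative functions $\chi\colon\mathbb{N}\to\mathbb{T}$, with normalized Haar measure $\mu$. The vertical limits of $\varphi$ are $\varphi_\chi(s)=c_0s+\sum c_n\chi(n)n^{-s}$. For $x>1$, set
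\begin{equation}\label{eq:W}
W_x(\chi)=4c_0(\log x)^2\int_0^\infty x^{-2\sigma}N_{\varphi_\chi}(\vartheta+\sigma)\,d\sigma,
\end{equation}
and let $w_x\,d\mu$ be the image of $W_x\,d\mu$ under $\chi\mapsto\chi^{c_0}$. Thus $w_x=W_x$ if $c_0=1$. We will see that $0\leq w_x\leq1$, and that for $n\geq2$ the mean of $w_n$ is $b_n^2$, where
\[b_n=n^\vartheta\|\Cp e_n\|.\]

The second object is a nonlinear substitute for the mean. Given $\vartheta>0$ and a bounded function $w\geq0$ on $\Ti$, consider the positive operator on $\mathscr{H}^2$ with matrix
\[A(w)=\left(\frac{\widehat w(m/n)}{(mn)^\vartheta}\right)_{m,n\geq1},\qquad\widehat w(m/n)=\int_{\Ti}\overline{\chi(m)}\chi(n)w(\chi)\,d\mu(\chi).\]
Let $A_y(w)$ be the submatrix indexed by the integers with no prime factor larger than $y$, and define
\begin{equation}\label{eq:E}
\E(w)=\E_\vartheta(w)=\lim_{y\to\infty}\Bigg(\prod_{p\leq y}\Big(1-\frac1p\Big)\cdot\tr A_y(w)^{\frac1{2\vartheta}}\Bigg)^{2\vartheta}.
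\end{equation}
The limit is monotone (Lemma~\ref{lem:monotone}). For example,
\[\E_{1/2}(w)=\int_{\Ti}w\,d\mu\qquad\text{and}\qquad\E_{1/4}(w)^2=\sum_{\gcd(m,n)=1}\frac{|\widehat w(m/n)|^2}{\sqrt{mn}}.\]
Our main result is the following Weyl law.

\begin{theorem}\label{thm:weyl}
Suppose that $\varphi\in\mathscr{G}_{\geq1}$ and $\vartheta>0$. There are integers $m_n=n^{1+o(1)}$ such that
\[a_n(\Cp)\sim n^{-\vartheta}\sqrt{\E(w_{m_n})}\qquad(n\to\infty).\]
If $b_n\geq\exp(-O(\sqrt{\log n}))$, then we may take $m_n=n$.
\end{theorem}

The function $\E(w_x)/(\log x)^2$ is non-increasing. Hence the first assertion confines $n^{2\vartheta}a_n(\Cp)^2$, up to a factor $1+o(1)$, between $\E(w_{n^{1+\varepsilon_n}})$ and $\E(w_{n^{1-\varepsilon_n}})$, where $\varepsilon_n\to0$. The condition in the second assertion is mild. It holds if the boundary function $\varphi_0^\ast$ satisfies $\mu\{\mre\varphi_0^\ast\leq\vartheta+t\}\geq e^{-C/t}$ for small $t>0$, and in particular for every Dirichlet polynomial $\varphi_0$.

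On the Hardy space of the disc, Luecking and Zhu \cite{LZ92} described the Schatten class composition operators through the Nevanlinna counting function. Bayart and Kouroupis \cite{BK23} proved an analogue on $\mathscr{H}^2$ for $q\geq2$ and symbols with $c_0=0$ and bounded imaginary part. Theorem~\ref{thm:weyl} settles the problem for $c_0\geq1$.

\begin{theorem}\label{thm:schatten}
Let $\varphi\in\mathscr{G}_{\geq1}$ and $0<q<\infty$. Then $\Cp\in S_q$ if and only if either $\vartheta>1/q$, or $\vartheta=1/q$ and
\[\int_2^\infty\E(w_x)^{q/2}\,\frac{dx}{x}<\infty.\]
\end{theorem}

We can also say how much of Theorem~\ref{thm:BP} survives for an arbitrary symbol. Put $h_n=3+2\log(1/b_n)$.

\begin{theorem}\label{thm:compare}
Suppose that $\varphi\in\mathscr{G}_{\geq1}$ and $\vartheta>0$. If $b_n\not\to0$, then $a_n(\Cp)\asymp n^{-\vartheta}$, and if $b_n\to0$, then
\[a_n(\Cp)=n^{-\vartheta}b_n^{1+o(1)}.\]
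More precisely, let $R_n=n^\vartheta a_n(\Cp)/b_{m_n}$, with $m_n$ as in Theorem~\ref{thm:weyl}.
\begin{enumerate}
\item[(a)] If $\vartheta>1/2$, then $(\log h_n)^{-\vartheta}\ll R_n\leq1+o(1)$.
\item[(b)] If $\vartheta=1/2$, then $R_n\to1$.
\item[(c)] If $\vartheta<1/2$, then $1+o(1)\leq R_n\leq\exp\big(O(h_n^{1-2\vartheta}(\log h_n)^{-2\vartheta})\big)$.
\end{enumerate}
\end{theorem}

As an illustration, take the affine symbols
\begin{equation}\label{eq:affine}
\varphi(s)=c_0s+c_1+\sum_{p\in\PP}c_pp^{-s},\qquad c_p\neq0,\qquad\vartheta=\mre c_1-\sum_{p\in\PP}|c_p|.
\end{equation}
For finite $\PP$, the order of magnitude of $a_n(\Cp)$ was found in \cite{BP22}.

\begin{corollary}\label{cor:affine}
Let $\varphi$ be as in \eqref{eq:affine}, with $c_0\geq1$ and $\vartheta>0$.
\begin{enumerate}
\item[(a)] If $\PP$ is finite, then
\[a_n(\Cp)\sim n^{-\vartheta}\prod_{p\in\PP}\frac{(1-p^{-1})^\vartheta}{(1-p^{-2\vartheta})^{1/2}\,(4\pi|c_p|\log n)^{1/4}}.\]
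\item[(b)] Suppose that $\PP$ is the set of all primes and that $|c_p|=p^{-\beta}$, where $\beta\geq3$. If $\vartheta>1/2$ and $\gamma$ denotes Euler's constant, then
\[a_n(\Cp)\sim\sqrt{\zeta(2\vartheta)}\left(\frac{\beta e^{-\gamma}}{\log\log n}\right)^\vartheta\|\Cp e_n\|.\]
If $\vartheta=1/2$, then $a_n(\Cp)\sim\|\Cp e_n\|$. If $\vartheta<1/2$, then for large $n$,
\[\log\frac{a_n(\Cp)}{\|\Cp e_n\|}\asymp\frac{(\log n)^{(1-2\vartheta)/\beta}}{\log\log n}.\]
\end{enumerate}
\end{corollary}

In part (b) we have $h_n\asymp(\log n)^{1/\beta}/\log\log n$. The lower bound in Theorem~\ref{thm:compare}~(a) and the upper bound in Theorem~\ref{thm:compare}~(c) are therefore sharp, apart from the implied constants.

The proof of Theorem~\ref{thm:weyl} compares $\Cp^\ast\Cp$ with $A(w_x)$ for $x$ close to $n$. The main step is to show that the $n$th eigenvalue of $A(w)$ is asymptotically unaffected by the dependence of $w$ on primes larger than a power of $\log n$. This holds uniformly for all $0\leq w\leq1$ with mean $n^{o(1)}$. The decomposition of Brevig and Perfekt is thus restored in an asymptotic sense, and a sieve counts its summands.

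Eigenvalue asymptotics for certain matrices of the same form, which factor as tensor products over the primes, were obtained by Hilberdink and Pushnitski \cite{HP23}. Nikolski and Pushnitski \cite{NP21} studied finite sections of multiplicative Toeplitz matrices with a fixed symbol. Here there is no product structure, and $w$ varies with $n$. We rely on hypercontractivity, which was brought to Hardy spaces of Dirichlet series by Bayart \cite{Bayart02}. We need a version for traces, and we tensorize it by an argument of King \cite{King03} from quantum information theory.

Our asymptotic formula does not cover $\vartheta=0$. In that case we only show that $a_n(\Cp)=n^{o(1)}$, which suffices for Theorem~\ref{thm:schatten}.

\subsection*{Organization} Section~\ref{sec:prelim} collects operator inequalities and a change of variables formula. Section~\ref{sec:hyper} contains the hypercontractive estimate, which is used in Section~\ref{sec:orth} to find the eigenvalues of $A(w)$. Theorem~\ref{thm:weyl} is proved in Section~\ref{sec:proof}, and Theorems~\ref{thm:schatten} and \ref{thm:compare} in Section~\ref{sec:schatten}. Affine symbols are treated in Section~\ref{sec:affine}.

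\subsection*{Notation} We write $f\ll g$ or $g\gg f$ for $f=O(g)$, and $f\asymp g$ if $f\ll g\ll f$. The relation $f\sim g$ means that $f/g\to1$. Implied constants may depend on $\vartheta$, and from Section~\ref{sec:proof} onwards on $\varphi$. We set
\[r=\frac1{2\vartheta}\qquad\text{and}\qquad\zeta_\PP(s)=\prod_{p\in\PP}(1-p^{-s})^{-1}.\]
A real number $y$ used as a subscript in place of $\PP$ stands for the set of primes $p\leq y$.

\section{Preliminaries}\label{sec:prelim}
We use without further comment that
\[a_{m+n-1}(S+T)\leq a_m(S)+a_n(T)\qquad\text{and}\qquad a_n(XTY)\leq\|X\|\,a_n(T)\,\|Y\|.\]
Let $\alpha>0$. On positive operators, $X\mapsto\tr X^\alpha$ is increasing and $X\mapsto(\tr X^\alpha)^{1/\max(\alpha,1)}$ is subadditive \cite{McCarthy67}. The Araki--Lieb--Thirring inequality \cite{Araki90,Kosaki92} states that bounded positive operators satisfy
\begin{equation}\label{eq:ALT}
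\tr\big(X^{1/2}YX^{1/2}\big)^\alpha\leq\tr\big(X^{\alpha/2}Y^\alpha X^{\alpha/2}\big)
\end{equation}
if $\alpha\geq1$, and the reverse inequality if $\alpha\leq1$. The other matrix inequalities we use can be found in \cite{Bhatia97}.

The next lemma says that the eigenvalues and the diagonal entries of a positive operator have nearly the same distribution if their $\alpha$th moments nearly agree, for a single $\alpha\neq1$.

\begin{lemma}\label{lem:diagonal}
Let $(x_i)$ be the eigenvalues of a positive compact operator and $(d_j)$ its diagonal entries in some orthonormal basis. Suppose that both sequences are $\alpha$-summable, where $r/2\leq\alpha\leq r$ and $\alpha\neq1$. Then
\[\Delta:=\frac1{\alpha-1}\Big(\sum_ix_i^\alpha-\sum_jd_j^\alpha\Big)\geq0.\]
For every $\eta>0$ there is $C=C(\eta,r)$ such that, for all $\lambda>0$,
\[\#\{j:d_j>e^\eta\lambda\}-C\lambda^{-\alpha}\Delta\leq\#\{i:x_i>\lambda\}\leq\#\{j:d_j>e^{-\eta}\lambda\}+C\lambda^{-\alpha}\Delta.\]
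\end{lemma}

\begin{proof}
Choose an orthonormal basis of eigenvectors, and let $\pi_{ij}$ be the squared modulus of the inner product of the $i$th eigenvector and the $j$th basis vector. Every row and column of $(\pi_{ij})$ has sum $1$, and $d_j=\sum_i\pi_{ij}x_i$. Taylor's formula therefore gives
\begin{equation}\label{eq:taylor}
\Delta=\alpha\sum_{i,j}\pi_{ij}\int_{d_j}^{x_i}(x_i-u)u^{\alpha-2}\,du.
\end{equation}
(If $d_j=0$, then $\pi_{ij}x_i=0$ for all $i$, and these terms are omitted.) Each integral is non-negative, and it is at least $c(\eta,r)\max(x_i,d_j)^\alpha$ when $|\log(x_i/d_j)|\geq\eta$. Hence the pairs with $x_i>\lambda$ and $d_j\leq e^{-\eta}\lambda$ have total weight $\sum\pi_{ij}\leq C\lambda^{-\alpha}\Delta$. The same is true of the pairs with $d_j>e^\eta\lambda$ and $x_i\leq\lambda$. Both inequalities follow.
\end{proof}

We recall some facts about vertical limits; see \cite{GH99} and \cite[Sec.~2]{BP22}. If $f$ is a Dirichlet series, then $f_\chi$ is obtained by multiplying its $n$th coefficient by $\chi(n)$. For $\varphi\in\mathscr{G}_{\geq1}$ we have $(\Cp f)_\chi=f_{\chi^{c_0}}\circ\varphi_\chi$. The symbol $\varphi_\chi-\vartheta$ is in $\mathscr{G}_{\geq1}$, and $\mathscr{C}_{\varphi_\chi}$ has the same approximation numbers as $\Cp$. The limit $\varphi_0^\ast(\chi)=\lim_{\sigma\to0^+}(\varphi_0)_\chi(\sigma)$ exists almost everywhere, and its real part has essential infimum $\vartheta$. Passing to boundary values embeds $\mathscr{H}^2$ isometrically in $L^2(\Ti)$ and takes $\Cp e_k$ to $\chi(k)^{c_0}k^{-\varphi_0^\ast(\chi)}$. In particular,
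\[b_n^2=\int_{\Ti}n^{-2(\mre\varphi_0^\ast-\vartheta)}\,d\mu.\]
From this formula and H\"older's inequality we get
\begin{equation}\label{eq:bn}
b_n=n^{o(1)}\qquad\text{and}\qquad b_n^{\log m/\log n}\leq b_m\leq b_n\quad(m\geq n\geq2).
\end{equation}
Bayart's version of Littlewood's inequality \cite[Prop.~3]{Bayart03} states that $N_\varphi(\xi)\leq\mre\xi/c_0$ for $\varphi\in\mathscr{G}_{\geq1}$ and $\xi\in\mathbb{C}_0$. Applied to $\varphi_\chi-\vartheta$, it gives
\begin{equation}\label{eq:littlewood}
N_{\varphi_\chi}(\vartheta+\sigma)\leq\sigma/c_0\qquad(\sigma>0).
\end{equation}
By Hurwitz's theorem, $N_{\varphi_\chi}(\xi)$ is lower semicontinuous in $(\chi,\xi)$. We may therefore define a measure on $\Ti\times(0,\infty)$ by
\[d\nu(\chi,\sigma)=4c_0N_{\varphi_\chi}(\vartheta+\sigma)\,d\sigma\,d\mu(\chi).\]
The following is a Stanton formula; compare \cite{Bayart03,Bayart21}.

\begin{lemma}\label{lem:stanton}
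If $\varphi\in\mathscr{G}_{\geq1}$ and $f$ is a Dirichlet polynomial, then
\[\|\Cp f\|^2=|f(+\infty)|^2+\int|f'_{\chi^{c_0}}(\vartheta+\sigma)|^2\,d\nu(\chi,\sigma).\]
\end{lemma}

\begin{proof}
Set $F=\Cp f$ and $\chi_t(n)=\chi(n)n^{-it}$. The map $\chi\mapsto\chi_t$ preserves $\mu$, and $\varphi_\chi(s+it)=\varphi_{\chi_t}(s)+ic_0t$. Thus $G(\chi,\xi)=|f'_{\chi^{c_0}}(\xi)|^2N_{\varphi_\chi}(\xi)$ satisfies $G(\chi_t,\xi)=G(\chi,\xi+ic_0t)$. It vanishes for $\mre\xi\leq\vartheta$. The integral in the lemma is consequently $4c_0$ times the integral of $G$ over $\chi\in\Ti$ and the strip $0<\mim\xi<1$. After the non-injective change of variables $\xi=\varphi_\chi(\sigma+it)$, it becomes
\[4c_0\int_{\Ti}\int_0^\infty\int_{\mathbb{R}}|F'_{\chi_t}(\sigma)|^2\,\sigma\,\mathbf{1}_{(0,1)}\big(\mim\varphi_{\chi_t}(\sigma)+c_0t\big)\,dt\,d\sigma\,d\mu(\chi).\]
By invariance we may replace $\chi_t$ by $\chi$, and the integral in $t$ then gives the factor $1/c_0$. What remains is $4\iint|F'_\chi(\sigma)|^2\sigma\,d\sigma\,d\mu$. This equals $\|F\|^2-|F(+\infty)|^2$ by Parseval's identity, and $F(+\infty)=f(+\infty)$.
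\end{proof}

\begin{lemma}\label{lem:w}
We have $0\leq w_x\leq1$, and $\int w_n\,d\mu=b_n^2$ for $n\geq2$. The function $w_x/(\log x)^2$ is non-increasing in $x$, and $\|w_x-w_{x'}\|_\infty\ll|\log(x/x')|$ for $x,x'\geq2$.
\end{lemma}

\begin{proof}
The mean of $w_n$ is given by Lemma~\ref{lem:stanton} with $f=e_n$. The other statements hold for $W_x$ by \eqref{eq:W} and \eqref{eq:littlewood}. They carry over to $w_x$ because $\chi\mapsto\chi^{c_0}$ preserves $\mu$.
\end{proof}

\section{Hypercontractivity for traces}\label{sec:hyper}
Throughout this section, $\vartheta>0$ is fixed and $r/2\leq\alpha\leq r$. For a finite set of primes $\PP$, let $A_\PP(w)$ be the submatrix of $A(w)$ indexed by $\mathscr{M}(\PP)$. It is unchanged if $w$ is averaged over the coordinates $\chi(p)$ with $p\notin\PP$. Since $0\leq A(w)\leq\|w\|_\infty\diag(n^{-2\vartheta})$, we can define
\[\E_{\PP,\alpha}(w)=\left(\frac{\tr A_\PP(w)^\alpha}{\zeta_\PP(2\vartheta\alpha)}\right)^{1/\alpha}\leq\|w\|_\infty.\]
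In this notation, $\E=\lim_{y\to\infty}\E_{y,r}$ and $\E_{\emptyset,\alpha}(w)=\int w\,d\mu$.

\begin{lemma}\label{lem:monotone}
As $\PP$ grows, $\E_{\PP,\alpha}(w)$ is non-decreasing if $\alpha\geq1$ and non-increasing if $\alpha\leq1$. In particular, the limit \eqref{eq:E} exists.
\end{lemma}

\begin{proof}
Let $\PP\subseteq\PP'$, and split $\mathscr{M}(\PP')$ into the sets $j\mathscr{M}(\PP)$ with $j\in\mathscr{M}(\PP'\setminus\PP)$. The corresponding diagonal blocks of $A_{\PP'}(w)$ are $j^{-2\vartheta}A_\PP(w)$. If $A_\PP(w)$ has eigenvalues $\lambda_m$, then in a suitable orthonormal basis the diagonal entries of $A_{\PP'}(w)$ are
\begin{equation}\label{eq:diag}
j^{-2\vartheta}\lambda_m,\qquad j\in\mathscr{M}(\PP'\setminus\PP).
\end{equation}
Their $\alpha$th powers have sum $\zeta_{\PP'}(2\vartheta\alpha)\E_{\PP,\alpha}(w)^\alpha$. For $\alpha=1$ this sum is the trace, and for $\alpha\neq1$ we apply Lemma~\ref{lem:diagonal}.
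\end{proof}

The functionals $\E_{\PP,\alpha}$ and $\E$ are increasing and positively homogeneous, and $\E(1)=1$. By subadditivity,
\begin{equation}\label{eq:cont}
\big|\E(v)^{\min(r,1)}-\E(w)^{\min(r,1)}\big|\leq\|v-w\|_\infty^{\min(r,1)}.
\end{equation}

We need a rate of convergence in \eqref{eq:E} that requires no smoothness of $w$. We begin with a single prime. Norms on $\mathbb{T}$ are taken with respect to normalized arc length.

\begin{lemma}\label{lem:oneprime}
Let $v\geq0$ be a bounded function of the coordinate $\chi(p)\in\mathbb{T}$. If $v$ has mean $1$, then
\begin{equation}\label{eq:quadratic}
|\E_{\{p\},\alpha}(v)-1|\ll p^{-2\vartheta\min(\alpha,1)}\|v-1\|_1^2.
\end{equation}
There is $C=C(\vartheta)$ such that if $Cp^{-2\vartheta\min(\alpha,1)}\leq\varepsilon\leq1/2$, then for $v$ of any mean,
\[\E_{\{p\},\alpha}(v)\leq\|v\|_{1+\varepsilon}\quad(\alpha\geq1),\qquad\E_{\{p\},\alpha}(v)\geq\|v\|_{1-\varepsilon}\quad(\alpha\leq1).\]
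\end{lemma}

\begin{proof}
By homogeneity we may assume throughout that $v$ has mean $1$. Put $\lambda=p^{-2\vartheta}$ and $t=\|v-1\|_1$, so that $|\widehat v(k)|\leq t$ for $k\neq0$. Consider the finite section
\[A=\big(\lambda^{(j+k)/2}\widehat v(j-k)\big)_{0\leq j,k\leq N}\]
and its diagonal $D=\diag(\lambda^j)$. In view of Lemma~\ref{lem:monotone}, the estimate \eqref{eq:quadratic} follows if we prove, uniformly in $N$, that
\[\tr A^\alpha\leq\tr D^\alpha+O(\lambda t^2)\quad(\alpha\geq1),\qquad\tr A^\alpha\geq\tr D^\alpha-O(\lambda^\alpha t^2)\quad(\alpha\leq1).\]

Suppose that $\alpha\geq2$. Since $\|A\|\leq\tr A\ll1$, formula \eqref{eq:taylor} gives
\[\tr A^\alpha-\tr D^\alpha\ll\sum_{i,j}\pi_{ij}(x_i-d_j)^2=\sum_{j\neq k}|A_{jk}|^2\ll\lambda t^2.\]

Suppose that $1\leq\alpha\leq2$. The function $x^{\alpha-1}$ is operator concave, so it lies below its tangent at $D$:
\[A^{\alpha-1}\leq D^{\alpha-1}+\big(\Gamma_{jk}(A-D)_{jk}\big)_{j,k}.\]
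Here $\Gamma_{jk}$ is the divided difference of $x^{\alpha-1}$ at $\lambda^j$ and $\lambda^k$. By concavity, $\Gamma_{jk}\leq\lambda^{j(\alpha-2)}$ for $j<k$. We multiply by $A$ and take traces to get
\[\tr A^\alpha\leq\tr D^\alpha+\sum_{j\neq k}\Gamma_{jk}|A_{jk}|^2\leq\tr D^\alpha+2t^2\sum_{k\geq1}k\lambda^k.\]

Suppose that $\alpha\leq1$. Let $\delta_j\leq1$ be the squared distance in $L^2(v)$ from $z^j$ to the span of $1,\ldots,z^{j-1}$. If $jt\leq1/2$, then the Gram matrix of these $j$ functions is at least $I/2$, and so $1-\delta_j\leq2jt^2$. Hence $1-\delta_j\leq4j^2t^2$ in all cases. The Gram--Schmidt process gives $A=B^\ast B$, where $B$ is triangular with diagonal entries $(\lambda^j\delta_j)^{1/2}$. Weyl's inequality between the eigenvalues and the singular values of $B$ yields
\[\tr A^\alpha\geq\sum_{j=0}^N(\lambda^j\delta_j)^\alpha\geq\sum_{j=0}^N\lambda^{j\alpha}\delta_j\geq\tr D^\alpha-4t^2\sum_{j\geq1}j^2\lambda^{j\alpha}.\]
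This completes the proof of \eqref{eq:quadratic}.

For $0<|\varepsilon|\leq1/2$, the function $g(u)=(u^{1+\varepsilon}-1-(1+\varepsilon)(u-1))/\varepsilon$ is convex. It satisfies $g(1)=g'(1)=0$ and $g''\geq1/2$ on $(0,1)$, so $g(u)\geq(1-u)_+^2/4$. As $(1-v)_+$ has mean $t/2$, the mean of $g(v)$ is at least $t^2/16$. It follows that
\[\|v\|_{1+\varepsilon}\geq1+c\varepsilon t^2\qquad\text{and}\qquad\|v\|_{1-\varepsilon}\leq1-c\varepsilon t^2\]
for $0<\varepsilon\leq1/2$, with an absolute constant $c>0$. Comparing with \eqref{eq:quadratic} finishes the proof.
\end{proof}

The next lemma allows us to remove one prime at a time. For $\alpha\geq1$, the argument is that of King \cite{King03}.

\begin{lemma}\label{lem:tensor}
Let $p\notin\PP$, and let $w(\chi',z)$ be a function of $\chi'\in\mathbb{T}^\PP$ and $z=\chi(p)$ that lies between two positive constants. Set $\widetilde w(\chi')=\E_{\{p\},\alpha}(w(\chi',\cdot))$. Then
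\[\E_{\PP\cup\{p\},\alpha}(w)\leq\E_{\PP,\alpha}(\widetilde w)\]
if $\alpha\geq1$, and the reverse inequality holds if $\alpha\leq1$.
\end{lemma}

\begin{proof}
For $k\in\mathscr{M}(\PP)$, define $Ve_k=k^{-\vartheta}\chi'(k)\in L^2(\mathbb{T}^\PP,\widetilde w)$. Then $V^\ast V=A_\PP(\widetilde w)$. Let $Y$ be the operator on $L^2(\mathbb{T}^\PP,\widetilde w)\otimes\ell^2$ of multiplication by
\[Y(\chi')=A_{\{p\}}(w(\chi',\cdot))/\widetilde w(\chi').\]
We have $\tr Y(\chi')^\alpha=\zeta_{\{p\}}(2\vartheta\alpha)$ for every $\chi'$. By Fubini's theorem,
\[A_{\PP\cup\{p\}}(w)=(V\otimes I)^\ast\,Y\,(V\otimes I).\]
This operator has the same non-zero eigenvalues as $X^{1/2}YX^{1/2}$, where $X=VV^\ast\otimes I$. Let $g_m$ be orthonormal eigenvectors of $VV^\ast$ for its non-zero eigenvalues $\lambda_m$. Then
\[\tr\big(X^{\alpha/2}Y^\alpha X^{\alpha/2}\big)=\sum_m\lambda_m^\alpha\int|g_m|^2\tr Y(\chi')^\alpha\,\widetilde w\,d\mu=\zeta_{\{p\}}(2\vartheta\alpha)\tr A_\PP(\widetilde w)^\alpha.\]
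The lemma now follows from \eqref{eq:ALT} and its reverse.
\end{proof}

\begin{lemma}\label{lem:large}
There is $C=C(\vartheta)$ such that if $0<\kappa\leq w\leq1$ and $C\leq y\leq z$, then
\[\left|\log\frac{\E_{z,\alpha}(w)}{\E_{y,\alpha}(w)}\right|\leq Cy^{-2\vartheta\min(\alpha,1)}\log\frac1\kappa.\]
\end{lemma}

\begin{proof}
We may assume that $w$ depends only on the primes $p\leq z$. Let $\mathbf{E}$ denote averaging over the primes $y<p\leq z$. Let $\varepsilon$ be $y^{-2\vartheta\min(\alpha,1)}$ times the constant from Lemma~\ref{lem:oneprime}, so that $\varepsilon\leq1/2$ for large $y$. If $\alpha\geq1$, we apply Lemma~\ref{lem:tensor} and Lemma~\ref{lem:oneprime} to each prime in $(y,z]$ in turn. Together with Lemma~\ref{lem:monotone}, this gives
\[\E_{y,\alpha}(w)\leq\E_{z,\alpha}(w)\leq\E_{y,\alpha}\big((\mathbf{E}w^{1+\varepsilon})^{1/(1+\varepsilon)}\big).\]
Since $\kappa\leq w\leq1$, we have
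\[(\mathbf{E}w^{1+\varepsilon})^{1/(1+\varepsilon)}\leq(\mathbf{E}w)^{1/(1+\varepsilon)}\leq\kappa^{-\varepsilon}\,\mathbf{E}w,\]
and $\E_{y,\alpha}(\mathbf{E}w)=\E_{y,\alpha}(w)$. If $\alpha\leq1$, the inequalities are reversed, and we use instead that $(\mathbf{E}w^{1-\varepsilon})^{1/(1-\varepsilon)}\geq\kappa^{2\varepsilon}\,\mathbf{E}w$.
\end{proof}

A first consequence is that $\E(w)$ is never far from the mean of $w$.

\begin{lemma}\label{lem:mean}
Suppose that $0\leq w\leq1$ and $\delta=\int w\,d\mu\geq e^{-H}$, where $H\geq3$.
\begin{enumerate}
\item[(a)] If $\vartheta>1/2$, then $(\log H)^{-2\vartheta}\ll\E(w)/\delta\leq1$.
\item[(b)] If $\vartheta=1/2$, then $\E(w)=\delta$.
\item[(c)] If $\vartheta<1/2$, then $0\leq\log(\E(w)/\delta)\ll H^{1-2\vartheta}(\log H)^{-2\vartheta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:monotone} gives (b), the upper bound in (a) and the lower bound in (c). For the remaining estimates we may assume that $H$ is large.

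In (a), apply Lemma~\ref{lem:large} to $v=(w+e^{-2H})/2$, with $\alpha=r$, $y=H$ and $z\to\infty$. The largest eigenvalue of $A_y(v)$ is at least its first diagonal entry, so by Mertens' theorem
\[\E(v)\gg\E_{y,r}(v)\geq\tfrac12\delta\,\zeta_y(1)^{-2\vartheta}\gg\delta(\log H)^{-2\vartheta}.\]
By \eqref{eq:cont}, the same lower bound holds for $\E(w)$.

In (c), apply Lemma~\ref{lem:large} to $v=(w+\delta)/2$. As $r>1$, we have $\E_{y,r}(v)\leq\tr A_y(v)=\delta\zeta_y(2\vartheta)$. Chebyshev's estimate for the primes now gives
\[\log\frac{\E(w)}\delta\leq\log\frac{2\E(v)}\delta\ll Hy^{-2\vartheta}+\frac{y^{1-2\vartheta}}{\log y},\]
and we choose $y=H\log H$.
\end{proof}

\section{Asymptotic orthogonal decomposition}\label{sec:orth}
We can now find the eigenvalues of $A(w)$. It is essential for what follows that $w$ is allowed to vary with $n$.

\begin{theorem}\label{thm:toeplitz}
Fix $\vartheta>0$. For every $\eta>0$ there are $\varepsilon>0$ and $n_0$ such that
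\[\left|\frac{n^{2\vartheta}a_n(A(w))}{\E(w)}-1\right|\leq\eta\]
whenever $n\geq n_0$, $0\leq w\leq1$ and $\int w\,d\mu\geq n^{-\varepsilon}$.
\end{theorem}

\begin{proof}
We let $n\to\infty$, and let $w$ depend on $n$ in such a way that $\int w\,d\mu=n^{o(1)}$. We must show that $a_n(A(w))\sim n^{-2\vartheta}\E$, where $\E=\E(w)$. By Lemma~\ref{lem:mean}, $\E=n^{o(1)}$.

Put $\kappa=n^{-2\vartheta-1}$. If we replace $w$ by $\max(w,\kappa)$, then $A(w)$ changes by at most $\kappa$ in norm, and $\E$ changes by a factor $1+o(1)$ by \eqref{eq:cont}. We may thus assume that $w\geq\kappa$. Set
\[L=\log n,\qquad z=n^2,\qquad y=L^B,\qquad B=4/\min(2\vartheta,1/2).\]
The operator $A(w)^{1/2}$ has norm at most $z^{-\vartheta}=n^{-2\vartheta}$ on the span of the $e_k$ with $k>z$. Hence $a_n(A(w))^{1/2}$ and $a_n(A_z(w))^{1/2}$ differ by at most $n^{-2\vartheta}$, and it suffices to treat $A_z(w)$. Let $\alpha=r(1-1/L)$. By Lemma~\ref{lem:large},
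\begin{equation}\label{eq:close}
\E_{z,\alpha}(w)=(1+O(L^{-3}))\,\E_{y,\alpha}(w)\qquad\text{and}\qquad\E\sim\E_{y,r}(w).
\end{equation}

Let $\lambda_m$ be the eigenvalues of $A_y(w)$, and put $\rho_m=\lambda_m^r\leq1$. Then $\sum\rho_m\sim\zeta_y(1)\E^r=n^{o(1)}$. Moreover,
\[\sum_m\rho_m^{1-1/(2B)}\leq\zeta_y\Big(1-\frac1{2B}\Big)\leq\exp\big(O(L^{1/2}\log\log y)\big)=n^{o(1)}.\]
It follows that, for large $n$,
\begin{equation}\label{eq:rankin}
\sum_{\rho_m\leq n^{-1/2}}\rho_m\leq\sum_{\rho_m\leq n^{-1/2}}\rho_m^{1-1/L}\leq n^{-1/(5B)}.
\end{equation}

We first count the diagonal entries \eqref{eq:diag} of $A_z(w)$ that exceed
\[\lambda=(un)^{-2\vartheta}\E,\]
where $u>0$ is fixed. With $X=\lambda^{-r}=un/\E^r=n^{1+o(1)}$, the condition $j^{-2\vartheta}\lambda_m>\lambda$ reads $j<X\rho_m$. Since $X<z$, the index $j$ then runs through all positive integers below $X\rho_m$ with no prime factor $p\leq y$. The fundamental lemma of the sieve \cite[Thm.~2.5]{HR74} says that the number of such integers below $x$ is $(1+o(1))x/\zeta_y(1)$ as $\log x/\log y\to\infty$. This applies uniformly to the $m$ with $\rho_m>n^{-1/2}$, while the other $m$ contribute $o(n)$ by \eqref{eq:rankin}. Consequently,
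\begin{equation}\label{eq:count}
\#\{(j,m):j^{-2\vartheta}\lambda_m>\lambda\}\sim\frac X{\zeta_y(1)}\sum_m\rho_m\sim un.
\end{equation}

Next we estimate the quantity $\Delta$ of Lemma~\ref{lem:diagonal}. If $\rho_m>n^{-1/2}$, then $\rho_m^{1-1/L}\leq2\rho_m$. Hence $\sum\lambda_m^\alpha\ll\zeta_y(1)\E^r$ by \eqref{eq:rankin}. Mertens' estimates give $\zeta_z(1-1/L)\ll L$, and so
\[\sum_{j,m}(j^{-2\vartheta}\lambda_m)^\alpha=\frac{\zeta_z(1-1/L)}{\zeta_y(1-1/L)}\sum_m\lambda_m^\alpha\ll L\E^r.\]
By \eqref{eq:close}, this sum agrees with $\tr A_z(w)^\alpha$ up to a factor $1+O(L^{-3})$. Also $|\alpha-1|\gg1/L$ for large $n$, even when $r=1$. Therefore $\Delta\ll\E^r/L$, and
\[\lambda^{-\alpha}\Delta\leq X\Delta=o(n).\]
We apply Lemma~\ref{lem:diagonal} with an arbitrarily small fixed $\eta$ and use \eqref{eq:count}. This shows that $A_z(w)$ has $(u+o(1))n$ eigenvalues larger than $(un)^{-2\vartheta}\E$, for every fixed $u>0$. The theorem follows on taking $u$ slightly smaller and slightly larger than $1$.
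\end{proof}

\section{Proof of Theorem~\ref{thm:weyl}}\label{sec:proof}
In this section $n\to\infty$. We set
\[L=\log n,\qquad H=\max(h_n,L^{1/3}),\qquad\ell=H^{1-\tau},\qquad\tau=\min(\vartheta,1)/2.\]
Then $\log L=o(\ell)$, and $H=o(L)$ by \eqref{eq:bn}. Call $w$ \emph{admissible} if $0\leq w\leq1$ and $\int w\,d\mu\geq e^{-3H}$. For such $w$, Lemma~\ref{lem:mean} gives
\begin{equation}\label{eq:admissible}
\E_\vartheta(w)=e^{o(\ell)}\int w\,d\mu\qquad\text{and}\qquad\E_{\vartheta/2}(w)=e^{o(\ell)}\int w\,d\mu.
\end{equation}
Put $u_k=\log(k/n)$. Let $P$ and $Q$ be the orthogonal projections onto the closed spans of the $e_k$ with $|u_k|\leq\ell$ and with $u_k>\ell$, respectively. The projection $I-P-Q$ has rank at most $ne^{-\ell}$.

Given numbers $\Lambda=n^{o(1)}$, we say that an operator $S$ depending on $n$ is \emph{$\Lambda$-negligible} if $a_m(S)=o(\Lambda n^{-\vartheta})$ for some $m=o(n)$. A sum of two such operators is again $\Lambda$-negligible.

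\begin{lemma}\label{lem:negligible}
Suppose that $J^\ast J=A(w)$ for an admissible $w$, and let $\Lambda=\E(w)^{1/2}$.
\begin{enumerate}
\item[(i)] We have $a_m(J)\sim\Lambda m^{-\vartheta}$, uniformly for $n/L^3\leq m\leq nL^2$.
\item[(ii)] For large $n$ and $m\geq n/L^3$, we have $a_m(JQ)\leq e^{-\vartheta\ell/3}\Lambda n^{-\vartheta}$. In particular, $J-JP$ is $\Lambda$-negligible.
\item[(iii)] If $\|X_j\|\|Y_j\|\leq3\varepsilon^j$ and $\varepsilon=o(1)$, then $\sum_{j\geq1}X_jJY_j$ is $\Lambda$-negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Theorem~\ref{thm:toeplitz}.

For (ii), write $A(w)=DA'D$, where $D=\diag(k^{-\vartheta/2})$ and $A'$ is the matrix $A(w)$ for the parameter $\vartheta/2$. Let $m=\lceil n/L^3\rceil$. By Theorem~\ref{thm:toeplitz},
\[a_m(JQ)^2\leq(ne^\ell)^{-\vartheta}a_m(A')\ll(ne^\ell)^{-\vartheta}m^{-\vartheta}\E_{\vartheta/2}(w).\]
By \eqref{eq:admissible}, the right-hand side is $e^{-\vartheta\ell+o(\ell)}\Lambda^2n^{-2\vartheta}$.

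In (iii), the terms with $j\geq L$ have total norm $O(\varepsilon^L)$, which decays faster than every power of $n$. For $j<L$, put $k_j=\lceil\eta n/j^2\rceil$, where $\eta=\max(\varepsilon^r,1/L)$. Then $\sum k_j=o(n)$, and by (i),
\[\sum_{1\leq j<L}a_{k_j}(X_jJY_j)\ll\Lambda(\eta n)^{-\vartheta}\sum_{j\geq1}j^{2\vartheta}\varepsilon^j\ll\varepsilon^{1/2}\Lambda n^{-\vartheta}.\qedhere\]
\end{proof}

Define operators $T$ and $J_t$, $t>0$, from $\mathscr{H}^2$ to $L^2(\nu)$ by
\[Te_k=(\log k)\,k^{-\sigma}\,k^{-\vartheta}\chi(k)^{c_0},\qquad J_te_k=t\,e^{-t\sigma}\,k^{-\vartheta}\chi(k)^{c_0}.\]
By \eqref{eq:littlewood}, $T$ has norm at most $x^{-\vartheta}$ on the span of the $e_k$ with $k\geq x$. By Lemma~\ref{lem:stanton}, $\Cp^\ast\Cp-T^\ast T$ is the projection onto the span of $e_1$. Hence
\begin{equation}\label{eq:CT}
a_n(T)\leq a_n(\Cp)\leq a_{n-1}(T).
\end{equation}
The definition of $w_x$ gives $J_t^\ast J_t=A(w_{e^t})$. Set
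\[\Lambda(t)=\E(w_{e^t})^{1/2}.\]
By Lemma~\ref{lem:w}, $\Lambda(t)/t$ is non-increasing. If $|t-L|\leq H$, then Lemma~\ref{lem:w} and \eqref{eq:bn} show that $w_{e^t}$ has mean at least $(t/2L)^2b_{n^2}^2\geq b_n^4/5$. It is therefore admissible.

To pass between $T$ and $J_t$, we introduce
\[M=H^{1-\tau/2},\qquad K=H^{1-\tau/3},\qquad\varepsilon=\ell/M=o(1).\]
Let $X_j$ be the operator on $L^2(\nu)$ of multiplication by $e^{-M\sigma}(-\sigma)^j/j!$. Then
\begin{equation}\label{eq:expand}
\|X_j\|\leq M^{-j}\qquad\text{and}\qquad e^{-(M+u)\sigma}=\sum_{j\geq0}u^jX_j\quad(|u|\leq\ell).
\end{equation}

\begin{lemma}\label{lem:upper}
We have $n^\vartheta a_n(\Cp)\leq(1+o(1))\Lambda(L-K)$.
\end{lemma}

\begin{proof}
Let $t=L-M$. Since $k^{-\sigma}=e^{-t\sigma}e^{-(M+u_k)\sigma}$, the expansion \eqref{eq:expand} gives
\[TP=\sum_{j\geq0}X_jJ_tY_j,\qquad Y_j=\diag\Big(u_k^j\,\frac{\log k}t\Big)P.\]
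Here $\|X_j\|\|Y_j\|\leq(1+o(1))\varepsilon^j$. By Lemma~\ref{lem:negligible}~(iii), the operator $TP-X_0J_tY_0$ is $\Lambda(t)$-negligible.

We turn to $TQ$. For $1\leq i\leq L/\ell$, let $Q_i$ be the projection onto the span of the $e_k$ with $i\ell<u_k\leq(i+1)\ell$. Using \eqref{eq:expand} with $u=u_k-i\ell$, we get
\[TQ_i=\sum_{j\geq0}e^{-i\ell\sigma}X_j\,(J_tQ)\,Y_{ij},\qquad\|Y_{ij}\|\leq3\ell^j.\]
There are at most $L^2$ pairs $(i,j)$ with $j<L$, and to each of them we apply Lemma~\ref{lem:negligible}~(ii) with $m=\lceil n/L^3\rceil$. The terms with $j\geq L$ have total norm $O(L\varepsilon^L)$. The part of $TQ$ not covered by the $Q_i$ involves only $k>n^2$, so its norm is at most $n^{-2\vartheta}$. Hence
\begin{equation}\label{eq:TQ}
a_m(TQ)\leq e^{-\vartheta\ell/4}\Lambda(L-M)\,n^{-\vartheta}\qquad\text{for some }m=o(n).
\end{equation}
We have shown that $T-X_0J_tY_0$ is $\Lambda(t)$-negligible. By \eqref{eq:CT} and Lemma~\ref{lem:negligible}~(i), we conclude that $n^\vartheta a_n(\Cp)\leq(1+o(1))\Lambda(t)$. Finally, $\Lambda(t)\leq(1+o(1))\Lambda(L-K)$.
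\end{proof}

\begin{lemma}\label{lem:lower}
We have $n^\vartheta a_n(\Cp)\geq(1+o(1))\Lambda(L+K)$.
\end{lemma}

\begin{proof}
Let $i_0=\lceil(\log L)^2\rceil$ and $t_i=L+iM$. For large $n$ we have $(i_0+1)M\leq K$. Thus $\Lambda(L+K)\leq(1+o(1))\Lambda(t_i)$ for $1\leq i\leq i_0+1$. We consider two cases.

Suppose first that $\Lambda(t_{i+1})\geq\Lambda(t_i)/2$ for some $1\leq i\leq i_0$. Write $t=t_i$ and $t'=t_{i+1}$, and consider
\[S=e^{-(t'-L)\sigma}\,T\diag\Big(\frac{t'}{\log k}\Big)P.\]
Then $a_n(S)\leq(1+o(1))a_n(T)$. If $|u_k|\leq\ell$, then
\[Se_k=e^{-u_k\sigma}J_{t'}e_k=\frac{t'}t\,e^{-(M+u_k)\sigma}J_te_k.\]
By \eqref{eq:expand},
\[S=J_{t'}P+\frac{t'}t\sum_{j\geq1}X_jJ_t\diag(u_k^j)P.\]
As $\Lambda(t)\leq2\Lambda(t')$, parts (ii) and (iii) of Lemma~\ref{lem:negligible} show that $S-J_{t'}$ is $\Lambda(t')$-negligible. By part (i), $a_n(S)\sim\Lambda(t')n^{-\vartheta}$. The lemma follows in this case.

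Otherwise, $\Lambda(t_1)\geq2^{i_0}\Lambda(t_{i_0+1})$, and a rough estimate will do. For $|u_k|\leq\ell$ we have $J_{t_1}e_k=(t_1/\log k)e^{-(M-u_k)\sigma}Te_k$. Thus
\[J_{t_1}P=\sum_{j\geq0}X_jTY_j,\qquad\|X_j\|\|Y_j\|\leq2\varepsilon^j.\]
With $d=\lceil L\rceil$, this implies that $a_{dn}(J_{t_1}P)\leq3a_n(T)+O(\varepsilon^L)$. By Lemma~\ref{lem:negligible}~(ii),
\[a_{(d+2)n}(J_{t_1})\leq3a_n(T)+O(\varepsilon^L)+e^{-\vartheta\ell/3}\Lambda(t_1)n^{-\vartheta}.\]
By Lemma~\ref{lem:negligible}~(i), the left-hand side is $\sim\Lambda(t_1)(nL)^{-\vartheta}$, and the last two terms are of smaller order. Hence
\[n^\vartheta a_n(T)\gg L^{-\vartheta}\Lambda(t_1)\gg2^{i_0}L^{-\vartheta}\Lambda(L+K).\]
This is more than we need, since $2^{i_0}L^{-\vartheta}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
If $|\log x-L|\leq H$, then $\E(w_x)=n^{o(1)}$. By Lemma~\ref{lem:w} and \eqref{eq:cont}, changing $x$ by at most $1$ therefore changes $\E(w_x)$ by a factor $1+o(1)$, uniformly. Let $m$ run through the integers from $ne^{-K}$ to $ne^K$. By Lemmas~\ref{lem:upper} and \ref{lem:lower}, we encounter an integer $m_n$ for which $\E(w_{m_n})^{1/2}\sim n^\vartheta a_n(\Cp)$. As $K=o(L)$, we have $m_n=n^{1+o(1)}$.

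Suppose now that $h_n=O(\sqrt L)$, and let $\sigma_0=5H/L$. Then $K\sigma_0\to0$. Consider \eqref{eq:W} with $x=e^t$ and $|t-L|\leq K$. For $\sigma\leq\sigma_0$ we have $t^2e^{-2t\sigma}\sim L^2e^{-2L\sigma}$, uniformly. By \eqref{eq:littlewood}, the range $\sigma>\sigma_0$ contributes at most $(1+2t\sigma_0)e^{-2t\sigma_0}\leq e^{-5H}$. Hence
\[w_{e^t}=(1+o(1))w_n+O(e^{-5H})\]
uniformly on $\Ti$. Since $\E(w_n)\geq e^{-4H}$ by \eqref{eq:admissible}, it follows from \eqref{eq:cont} that
\begin{equation}\label{eq:flat}
\Lambda(t)\sim\Lambda(L)\qquad\text{uniformly for }|t-L|\leq K.
\end{equation}
We may thus take $m_n=n$.
\end{proof}

\section{Schatten classes}\label{sec:schatten}
We first prove Theorem~\ref{thm:compare}, since it disposes of the non-critical exponents in Theorem~\ref{thm:schatten}.

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
By Theorem~\ref{thm:weyl} and Lemma~\ref{lem:w},
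\[R_n^2\sim\E(w_{m_n})\Big/\int w_{m_n}\,d\mu.\]
By \eqref{eq:bn}, we have $b_{m_n}=b_n^{1+o(1)}$ and $h_{m_n}\sim h_n$. Statements (a), (b) and (c) now follow from Lemma~\ref{lem:mean}. If $b_n\not\to0$, then $h_n$ is bounded and $R_n\asymp1$. If $b_n\to0$, then $\log R_n=o(h_n)$. This gives the first two assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schatten}]
We claim that
\[a_n(\Cp)=n^{-\vartheta+o(1)}\]
for every $\varphi\in\mathscr{G}_{\geq1}$. For $\vartheta>0$ this follows from Theorem~\ref{thm:compare} and \eqref{eq:bn}. For $\vartheta=0$ and any $\varepsilon>0$, the factorization $\mathscr{C}_{\varphi+\varepsilon}=\Cp\diag(k^{-\varepsilon})$ gives $a_n(\Cp)\geq a_n(\mathscr{C}_{\varphi+\varepsilon})=n^{-\varepsilon+o(1)}$. The claim follows, and it proves the theorem when $\vartheta\neq1/q$.

Let $\vartheta=1/q$. By Theorem~\ref{thm:weyl} and the monotonicity of $\Lambda(t)/t$,
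\[\frac{\Lambda(2\log n)^q}n\ll a_n(\Cp)^q\ll\frac{\Lambda(\frac12\log n)^q}n\]
for large $n$. By the same monotonicity, for each $c>0$ the series $\sum n^{-1}\Lambda(c\log n)^q$ converges if and only if $\int_1^\infty\Lambda(t)^q\,dt<\infty$. It remains to substitute $x=e^t$.
\end{proof}

\section{Affine symbols}\label{sec:affine}
Let $\varphi$ be as in \eqref{eq:affine}, with $\vartheta>0$. The approximation numbers do not change if we pass to a vertical limit or add an imaginary constant. We may therefore assume that
\[\psi(\chi):=\varphi_0^\ast(\chi)-\vartheta=\sum_{p\in\PP}|c_p|(1-\chi(p)).\]
Then $\psi$ is bounded, and $|\psi|^2\ll\mre\psi$ by the Cauchy--Schwarz inequality. With $L=\log n$, we have
\begin{equation}\label{eq:bessel}
b_n^2=\prod_{p\in\PP}I(|c_p|L),\qquad I(u)=\int_{-\pi}^\pi e^{-2u(1-\cos\theta)}\,\frac{d\theta}{2\pi}.
\end{equation}
By Laplace's method, $I(u)\sim(4\pi u)^{-1/2}$ as $u\to\infty$. Moreover, $-\log I(u)\asymp\log(1+u)$ for all $u>0$.

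Let $g_u$ be the density on $\mathbb{T}$ of $e^{ic_0\theta}$, when $\theta$ has density $e^{-2u(1-\cos\theta)}/I(u)$ with respect to $d\theta/2\pi$. Set $E_p(u)=\E_{\{p\},r}(g_u)$. In the present situation, the Weyl law takes the form of an Euler product.

\begin{lemma}\label{lem:euler}
If $|c_p|\ll p^{-3}$, then
\[a_n(\Cp)^2\sim\|\Cp e_n\|^2\prod_{p\in\PP}E_p(|c_p|\log n).\]
\end{lemma}

\begin{proof}
We keep the notation of Section~\ref{sec:proof}. By \eqref{eq:bessel} we have $h_n\ll L^{1/3}$, and so $H\asymp L^{1/3}$. Regard $\Cp$ as an operator into $L^2(\Ti)$, and compare it with
\[Je_k=n^{-\psi}k^{-\vartheta}\chi(k)^{c_0}.\]
Here $J^\ast J=A(v)$, where $v\,d\mu$ is the image of $n^{-2\mre\psi}\,d\mu$ under $\chi\mapsto\chi^{c_0}$. The function $v$ is admissible and has mean $b_n^2$. As $v\,d\mu$ is a product measure, $A_y(v)$ is a tensor product, and
\[\Lambda^2:=\E(v)=b_n^2\prod_{p\in\PP}E_p(|c_p|L).\]
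By Lemma~\ref{lem:negligible}~(i), it suffices to show that $\Cp-J$ is $\Lambda$-negligible.

Lemma~\ref{lem:negligible}~(ii) takes care of $J-JP$. By \eqref{eq:flat} and \eqref{eq:admissible}, we have $\Lambda(L-M)=e^{o(\ell)}b_n=e^{o(\ell)}\Lambda$. Since $a_m(\Cp Q)=a_m(TQ)$, it follows from \eqref{eq:TQ} that $\Cp-\Cp P$ is $\Lambda$-negligible. There remains
\[\Cp P-JP=\sum_{j\geq1}\frac{(-\psi)^j}{j!}\,J\diag(u_k^j)P.\]
The part of this operator that lives on the set $\{\mre\psi>5H/L\}$ has norm at most $e^{-5H+O(\ell)}n^{-\vartheta}=o(\Lambda n^{-\vartheta})$. On the complementary set we have $\ell|\psi|\ll\ell(H/L)^{1/2}=o(1)$, so Lemma~\ref{lem:negligible}~(iii) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Write $A=A_{\{p\}}(g_u)$ and $\lambda=p^{-2\vartheta}$. This is the Gram matrix of the functions $\lambda^{k/2}z^k$, $k\geq0$, in $L^2(g_u)$, and $\tr A=(1-\lambda)^{-1}$. For $u\geq1$, the function $z^k-1$ has squared norm $O(k^2/u)$. Given $j\geq1$, replace $z^k$ by $1$ for all $k\geq j$. The resulting system has rank at most $j$, and therefore
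\begin{equation}\label{eq:rankone}
a_{j+1}(A)\ll j^2\lambda^j/u\qquad(j\geq1,\ u\geq1).
\end{equation}
In particular, $E_p(u)$ tends to
\[E_p(\infty)=\frac{(1-p^{-1})^{2\vartheta}}{1-p^{-2\vartheta}}\]
as $u\to\infty$. Part (a) follows from Lemma~\ref{lem:euler} and \eqref{eq:bessel}.

In part (b), put $y=L^{1/\beta}$, so that $|c_p|L=(y/p)^\beta$. By \eqref{eq:bessel} and Chebyshev's estimates, $h_n\asymp y/\log y$. If $\vartheta=1/2$, then $E_p\equiv1$ and we are done.

Suppose that $\vartheta>1/2$, so that $r<1$. Then $\tr A^r\geq(\tr A)^r$. Together with \eqref{eq:rankone}, this gives
\[E_p(u)=E_p(\infty)\big(1+O(u^{-r}/p)\big)\qquad(u\geq1).\]
For $u\leq1$ we have $\|g_u-1\|_1\ll u$, so $E_p(u)=1+O(u^2/p)$ by \eqref{eq:quadratic}. The errors add up to
\[\sum_{p\leq y}\frac1p\Big(\frac py\Big)^{\beta r}+\sum_{p>y}\frac1p\Big(\frac yp\Big)^{2\beta}\ll\frac1{\log y}.\]
By Mertens' theorem, the product in Lemma~\ref{lem:euler} is thus asymptotic to
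\[\prod_{p\leq y}E_p(\infty)\sim\zeta(2\vartheta)\,(e^\gamma\log y)^{-2\vartheta},\]
which is the stated formula.

Suppose finally that $\vartheta<1/2$. Since $m_n=n$, Theorem~\ref{thm:compare}~(c) gives
\[\log\frac{a_n(\Cp)}{\|\Cp e_n\|}\ll\frac{y^{1-2\vartheta}}{\log y}.\]
For the converse, note that $E_p\geq1$ by Lemma~\ref{lem:monotone}. The first column of $A$ shows that $\|A\|\geq(A^2)_{00}/A_{00}\geq1+\lambda|\widehat{g_u}(1)|^2$, and $|\widehat{g_u}(1)|\geq1/2$ for large $u$. Hence there are constants $p_0$ and $c>0$ such that
\[\log E_p\big((y/p)^\beta\big)\geq2\vartheta\log\Big(1-\frac1p\Big)+\log\Big(1+\frac{p^{-2\vartheta}}4\Big)\gg p^{-2\vartheta}\]
for $p_0\leq p\leq cy$. The sum over these primes is $\gg y^{1-2\vartheta}/\log y$, and Lemma~\ref{lem:euler} completes the proof.
\end{proof}

\end{document}
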